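\documentclass[a4paper,reqno,11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[american]{babel}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{A short proof that four edge weights color a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keusch proved that the edges of a graph without isolated edges can be weighted with $1$, $2$, $3$, and $4$ so that adjacent vertices have different weighted degrees. We give a short, self-contained proof. Connected graphs of odd order are handled directly by means of a maximum cut, and even order is reduced to odd order by deleting one vertex of locally extreme degree.
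\end{abstract}

\section{Introduction}
All graphs in this note are finite and simple. For a graph $G=(V,E)$ and a function $\omega:E\to\ZZ$, the \emph{weighted degree} $s_\omega(v)$ of a vertex $v$ is the sum of $\omega$ over the edges at $v$. We call $\omega$ a \emph{$k$-edge-weighting} if its values lie in $\{1,\ldots,k\}$, and \emph{vertex-coloring} if $s_\omega$ is a proper coloring of $G$. The two ends of an isolated edge always have the same weighted degree. The 1-2-3 conjecture of Karo\'nski, {\L}uczak, and Thomason \cite{KLT} asserts that this is the only obstruction to a vertex-coloring $3$-edge-weighting.

The number of weights known to suffice went down from $30$ \cite{ADMRT} to $16$ \cite{ADR}, to $13$ \cite{WY}, and to $5$ \cite{KKP}. Przyby{\l}o \cite{P} obtained $4$ for regular graphs, and Keusch \cite{K4} obtained $4$ in general. Keusch later settled the conjecture itself \cite{K3}, by a longer argument that builds on the flow lemma of \cite{K4}. The related 1-2 conjecture, in which vertices carry weights too, is the subject of recent work by Deng and Qiu \cite{DQ}.

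Our purpose is to give a simpler proof of the main result of \cite{K4}. We do not recover the bound $3$.

\begin{theorem}[Keusch \cite{K4}]\label{thm:main}
Every graph with no component isomorphic to $K_2$ has a vertex-coloring $4$-edge-weighting.
\end{theorem}

From \cite{K4} we keep the idea of separating the two sides of a maximum cut by parity, using provisional weights $2$ and $3$, and then correcting the weights by a flow. The sum of all weighted degrees is even, so the desired parities are not always attainable. For this reason, one vertex is set aside in \cite{K4}. Its neighborhood has to be colored first, and its conflicts are then removed by a separate case analysis \cite[Lemma~3]{K4}.

The main new point is that no such repair is needed. In a connected graph of odd order the parities can always be attained, even if the weighted degrees are shifted by arbitrary integers. In a connected graph of even order there is a vertex whose edges can all be given weight $1$, or all weight $4$, after which it differs from its neighbors automatically. A second simplification is that one extremal orientation replaces the greedy choice of colors, so that the edges within a side are never reweighted.

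\section{Proof}
A \emph{cut} $(S,T)$ of $G=(V,E)$ is a partition of $V$ into two sides. An edge is a \emph{cut edge} if it joins $S$ to $T$, and an \emph{inner edge} otherwise. A cut is \emph{maximum} if no cut has more cut edges. Given an orientation $\sigma$ of the inner edges, we write $d_\sigma(v)$ for the out-degree of $v$ minus its in-degree. An edge \emph{leaves} a set $X\subseteq V$ if exactly one of its ends is in $X$.

We use two lemmas. The first says that every function $d_\sigma$ can be realized by small weights on the cut edges. It is a reformulation of Keusch's flow lemma \cite[Lemma~2]{K4}, and we will prove it by the usual augmenting path argument.

\begin{lemma}\label{lemma:flow}
Let $(S,T)$ be a maximum cut of a graph $G=(V,E)$, and let $\sigma$ be an orientation of the inner edges. Then there is a function $x:E\to\{-1,0,1\}$ that vanishes on the inner edges and satisfies $s_x=d_\sigma$.
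\end{lemma}

The second lemma is the theorem for odd order, strengthened to leave room for one more vertex.

\begin{lemma}\label{lemma:odd}
Let $G=(V,E)$ be a connected graph with $|V|\ge 3$ odd, and let $b:V\to\ZZ$ be arbitrary. Then $G$ has a $4$-edge-weighting $\omega$ such that
\begin{enumerate}[(i)]
\item $b+s_\omega$ is a proper coloring of $G$, and
\item $\deg(v)<s_\omega(v)<4\deg(v)$ for all $v\in V$.
\end{enumerate}
\end{lemma}

Some steps below have antecedents besides \cite{K4}. The parity step is standard for bipartite graphs with a side of even size \cite{CLWY}. Orientations in which out-degree minus in-degree is a proper coloring are due to Borowiecki, Grytczuk, and Pil\'sniak \cite{BGP}. Shifted weighted degrees appear in \cite{K3}, and vertices of extreme degree in end blocks were used for bipartite graphs in \cite{L}. None of these results is assumed here.

We first deduce the theorem, and then prove the two lemmas.

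\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G=(V,E)$ is connected and $|V|\ge3$. If $|V|$ is odd, apply Lemma~\ref{lemma:odd} with $b\equiv0$. So let $|V|$ be even.

Take an end block $B$ of $G$, that is, a block containing at most one articulation vertex of $G$ (possibly $B=G$). Choose two distinct vertices of $B$, one minimizing and one maximizing $\deg_G$ over $B$. At least one of them, say $v_0$, is not an articulation vertex. Then $H:=G-v_0$ is connected and has odd order at least $3$, and all neighbors of $v_0$ lie in $B$.

Put $c:=1$ if $v_0$ is the minimizer and $c:=4$ if it is the maximizer. Apply Lemma~\ref{lemma:odd} to $H$, with $b:=c$ on the neighbors of $v_0$ and $b:=0$ elsewhere. Extend the resulting weighting to a weighting $\omega$ of $G$ by giving weight $c$ to every edge at $v_0$. By (i), $s_\omega$ distinguishes the ends of each edge of $H$. By (ii), each neighbor $u$ of $v_0$ satisfies
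\begin{align*}
s_\omega(u)&>1+\deg_H(u)=\deg_G(u)\ge\deg_G(v_0)=s_\omega(v_0) &&\text{if } c=1,\\
s_\omega(u)&<4+4\deg_H(u)=4\deg_G(u)\le4\deg_G(v_0)=s_\omega(v_0) &&\text{if } c=4.
\end{align*}
Hence $\omega$ is vertex-coloring.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:flow}]
Let $\epsilon:=1$ on $S$ and $\epsilon:=-1$ on $T$. Among all $x:E\to\{-1,0,1\}$ that vanish on the inner edges, choose one that minimizes $\sum_{v}|g(v)|$, where
\[
g(v):=\epsilon(v)\bigl(d_\sigma(v)-s_x(v)\bigr).
\]
An edge $e$ at $v$ contributes $\pm1$ to $g(v)$ if it is an inner edge, and $-\epsilon(v)x(e)$ if it is a cut edge. In both cases, its contributions at its two ends cancel. Thus only the edges leaving a set $X$ contribute to $\sum_{v\in X}g(v)$. In particular, $\sum_{v\in V}g(v)=0$.

Suppose that $g\not\equiv0$, and pick a vertex $a$ with $g(a)>0$. Call a step from $u$ to $v$ along a cut edge $e$ \emph{open} if $x(e)\ne\epsilon(u)$. Adding $\epsilon(u)$ to $x(e)$ then keeps $x(e)$ in $\{-1,0,1\}$, lowers $g(u)$ by $1$, and raises $g(v)$ by $1$. Let $X$ consist of $a$ and all vertices reachable from $a$ by open steps. No $z\in X$ has $g(z)<0$, since otherwise making this change along a path of open steps from $a$ to $z$ would decrease $\sum_v|g(v)|$. Therefore $\sum_{v\in X}g(v)>0$.

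No open step leads out of $X$, so each cut edge leaving $X$ contributes $-1$ to this sum. Each inner edge leaving $X$ contributes at most $1$. Hence more inner edges than cut edges leave $X$, and moving every vertex of $X$ to the opposite side gives a larger cut. This contradiction shows that $g\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:odd}]
Fix a maximum cut $(S,T)$, and let $i(v)$ be the number of inner edges at $v$. Note that $i(v)<\deg(v)$, since otherwise moving $v$ to the opposite side would enlarge the cut. Let
\[
U:=\{v\in S: b(v)+i(v)\text{ is odd}\}\cup\{v\in T: b(v)+i(v)\text{ is even}\}.
\]
Exchanging the names of $S$ and $T$ replaces $U$ by $V\setminus U$. As $|V|$ is odd, we may therefore assume that $|U|$ is even. Split $U$ into pairs and join each pair by a path in $G$. Put $\mu(e):=3$ if $e$ lies on an odd number of these paths, and $\mu(e):=2$ otherwise. Then $s_\mu(v)$ is odd exactly when $v\in U$. Since $d_\sigma(v)\equiv i(v)\pmod 2$, for every orientation $\sigma$ of the inner edges the function
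\[
f_\sigma:=b+s_\mu+d_\sigma
\]
is even on $S$ and odd on $T$. So it distinguishes the ends of each cut edge.

Now choose $\sigma$ to maximize $\sum_v f_\sigma(v)^2$. If both ends of an inner edge had the same value $t$, then reversing that edge would change their values to $t-2$ and $t+2$, and increase the sum by $8$. Thus $f_\sigma$ is a proper coloring of $G$.

Finally, take $x$ from Lemma~\ref{lemma:flow} and put $\omega:=\mu+x$. This is a $4$-edge-weighting with $s_\omega=s_\mu+d_\sigma$. Hence $b+s_\omega=f_\sigma$, which gives (i). Property (ii) follows from $2\deg(v)\le s_\mu(v)\le3\deg(v)$ and $|d_\sigma(v)|\le i(v)<\deg(v)$.
\end{proof}

\end{document}
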